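\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\title{On triangulated categories of dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thmenum}{Theorem}[section]
\newtheorem{prpenum}[thmenum]{Proposition}
\newtheorem{lemenum}[thmenum]{Lemma}
\newtheorem{corenum}[thmenum]{Corollary}

\theoremstyle{definition}
\newtheorem{dfnenum}[thmenum]{Definition}

\theoremstyle{remark}
\newtheorem{rmkenum}[thmenum]{Remark}

\numberwithin{equation}{section}

\newcommand{\umod}{\operatorname{\underline{mod}}\nolimits}
\newcommand{\uCM}{\operatorname{\underline{CM}}\nolimits}
\newcommand{\udim}{\operatorname{\underline{dim}}\nolimits}
\DeclareMathOperator{\stabdim}{stab.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
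\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\def\op{^{\mathrm{op}}}
\def\iso{\cong}
\def\ra{\rightarrow}
\def\xra{\xrightarrow}
\def\Integer{{\mathbb Z}}
\def\Tm{{\mathcal T}}
\def\Tb{\overline{\mathcal T}}
\def\Mm{{\mathcal M}}
\def\Dsg{{\mathrm D}_{\mathrm{sg}}}

\begin{document}
\begin{abstract}
Let $\Tm$ be a Hom-finite Krull-Schmidt triangulated category with a Serre functor.
We prove that either $\Tm$ is locally finite, or its Auslander-Reiten quiver has a component
which is $\Integer A_\infty$ or a tube.
It follows that every selfinjective artin algebra of stable dimension $0$ is representation-finite,
and that an Iwanaga-Gorenstein algebra with an isolated singularity over a complete local ring
has finite Cohen-Macaulay type if its stable category has dimension $0$.
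\end{abstract}

\maketitle

\section{Introduction}
The dimension of a triangulated category, due to R.~Rouquier \cite{R1},
counts the cones needed to build all objects from a single one.
A Krull-Schmidt triangulated category has dimension zero
exactly when it has finitely many indecomposable objects up to shift.
M.~Yoshiwaki \cite{Y} proved that a selfinjective algebra over an algebraically closed field
is representation-finite if its stable module category has dimension zero.
The field enters his proof through S.~Liu's theorem \cite{Liu}
that a representation-infinite algebra has infinitely many $\tau$-orbits,
which rests on the second Brauer-Thrall conjecture.
W.~Chang and Q.~Tang \cite{CT} have recently shown that over a perfect field
such an algebra even has infinitely many Auslander-Reiten components,
so Yoshiwaki's argument is available over perfect fields.

In another direction, T.~Aihara and R.~Takahashi \cite{AT} asked how dimension zero is related
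to local finiteness in general, and showed that it implies local finiteness for Ext-finite categories.
They also recorded the folklore conjecture that an Iwanaga-Gorenstein algebra with an isolated singularity
has finite Cohen-Macaulay type if its stable category has dimension zero \cite[Conjecture~2.12]{AT}.
For hypersurfaces this follows from the work of H.~Dao and R.~Takahashi \cite{DT1},
who considered the same problem for commutative Gorenstein rings.

We prove this conjecture, and remove all assumptions on the base from Yoshiwaki's theorem,
by means of a stronger statement on Auslander-Reiten quivers (see Theorem~\ref{main}).
A component is said to be {\it of type $A_\infty$} if it is $\Integer A_\infty$
or a tube $\Integer A_\infty/\langle\tau^r\rangle$, with trivial valuation.

\begin{mthm}
Let $\Tm$ be a Hom-finite Krull-Schmidt triangulated category with a Serre functor
over a commutative noetherian ring.
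Then $\Tm$ is locally finite if and only if its Auslander-Reiten quiver has no component of type $A_\infty$.
In particular, $\Tm$ is locally finite if it has only finitely many indecomposable objects up to autoequivalences.
\end{mthm}

It has the following consequences (see Corollaries~\ref{cor-self}, \ref{cor-IG} and~\ref{cor-comm}).

\begin{cor}
\begin{enumerate}
\item The stable Auslander-Reiten quiver of a re\-pre\-sen\-ta\-tion-infinite selfinjective artin algebra
has a component of type $A_\infty$.
Hence a selfinjective artin algebra of stable dimension zero is representation-finite.
\item Let $\Lambda$ be an Iwanaga-Gorenstein algebra with an isolated singularity over a complete local ring,
or any commutative complete Gorenstein local ring.
Then $\uCM\Lambda$ has dimension zero if and only if $\Lambda$ has finite Cohen-Macaulay type.
\end{enumerate}
\end{cor}

Components of type $A_\infty$ were known to occur for several classes of re\-pre\-sen\-ta\-tion-infinite algebras,
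among them hereditary algebras \cite{Ri1, ABPRS}, tame algebras \cite{CB} and wild blocks of group algebras \cite{E}.
To our knowledge, the first assertion of (1) is new even over an algebraically closed field.
The proof of the Main Theorem uses neither Brauer-Thrall theorems nor an enhancement of $\Tm$.

\section{Dimension and stable dimension}
Let $\Tm$ be an essentially small triangulated category with shift functor $\Sigma$.
For an object $M$ put $\langle M\rangle_1=\add\{\Sigma^iM\mid i\in\Integer\}$,
and let $\langle M\rangle_{n+1}$ consist of the direct summands of the objects $Y$
occurring in triangles $X\ra Y\ra Z\ra\Sigma X$ with $X\in\langle M\rangle_n$ and $Z\in\langle M\rangle_1$.

\begin{dfnenum}
The {\it dimension} $\dim\Tm$ is the infimum of the integers $n\geq0$
such that $\Tm=\langle M\rangle_{n+1}$ for some $M$.
For a selfinjective artin algebra $A$, the dimension of the stable module category $\umod A$
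is called the {\it stable dimension} of $A$ and is written $\stabdim A$.
\end{dfnenum}

Let $R$ be a commutative noetherian ring, and write $\ell$ for length over $R$.
Let $I$ be the direct sum of the injective hulls of the simple $R$-modules, and put $D=\Hom_R(-,I)$.
An $R$-linear category is {\it Hom-finite} if its morphism modules have finite length.

\begin{dfnenum}
Let $\Tm$ be $R$-linear, Hom-finite and Krull-Schmidt.
It is {\it locally finite} if for each object $Y$ there are, up to isomorphism,
only finitely many indecomposables $X$ with $\Tm(X,Y)\neq0$.
A {\it Serre functor} is an $R$-linear autoequivalence $S$
together with isomorphisms $\Tm(X,SY)\iso D\Tm(Y,X)$ natural in $X$ and $Y$.
\end{dfnenum}

\begin{rmkenum}\label{rmk-serre}
Given a Serre functor, evaluation at $1_Y$ defines a map $\tr\colon\Tm(Y,SY)\ra I$.
By naturality, the functional corresponding to $a\colon X\ra SY$ is $b\mapsto\tr(ab)$, and
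\begin{equation}\label{trace}
\tr(ab)=\tr(Sb\circ a)\qquad\text{for all } b\colon Y\ra X.
\end{equation}
If $Y$ is indecomposable, then a non-zero morphism $Y\ra SY$ whose functional kills $\rad\End(Y)$
is the third morphism of an Auslander-Reiten triangle.
Thus $\Tm$ has Auslander-Reiten triangles, with translation $\tau=\Sigma^{-1}S$
(see \cite{Ha} and \cite[I.2]{RV}; the argument given there over a field works over $R$).
We identify $\Sigma\tau$ with $S$.
\end{rmkenum}

The result that we generalize reads as follows.

\begin{thmenum}[Yoshiwaki \cite{Y}]
A finite-dimensional selfinjective algebra over an algebraically closed field is representation-finite
if its non-projective indecomposable modules form finitely many $\Omega$-orbits,
or equivalently, if its stable dimension is $0$.
\end{thmenum}

It was motivated by two facts about Auslander's representation dimension.

\begin{prpenum}[Auslander \cite{Au1}, Rouquier \cite{R2}]\label{repdim}
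Let $A$ be a non-semisimple finite-dimensional selfinjective algebra over a field.
Then $\repdim A\geq\stabdim A+2$, and $A$ is representation-finite if and only if $\repdim A\leq2$.
\end{prpenum}

Now let $R$ be complete local and let $\Lambda$ be a module-finite $R$-algebra.
One calls $\Lambda$ {\it Iwanaga-Gorenstein} if it has finite injective dimension on both sides,
and says that it has an {\it isolated singularity} if $\Lambda_{\mathfrak p}$ has global dimension
$\dim R_{\mathfrak p}$ for all non-maximal primes $\mathfrak p$ of $R$.
The latter condition is empty when $R$ is artinian.
For Iwanaga-Gorenstein $\Lambda$, the finitely generated modules $X$ with $\Ext^{>0}_\Lambda(X,\Lambda)=0$
form a Frobenius category, with stable category $\uCM\Lambda$.
If it has only finitely many indecomposables, then $\Lambda$ has {\it finite Cohen-Macaulay type}.

\begin{prpenum}[Aihara-Takahashi {\cite[Proposition 2.6, Theorem 2.7]{AT}}]\label{AT}
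Let $\Lambda$ be Iwanaga-Gorenstein with an isolated singularity.
Then $\uCM\Lambda$ is Hom-finite and Krull-Schmidt,
and it is locally finite if and only if $\Lambda$ has finite Cohen-Macaulay type.
\end{prpenum}

\section{Main results}
From now on $\Tm$ is an $R$-linear Hom-finite Krull-Schmidt triangulated category with Serre functor $S$,
where $R$ is any commutative noetherian ring.
These hypotheses also hold for $\Tm\op$, whose translation is $\tau^{-1}$.
Let $J$ be the radical of $\Tm$ and $J^\infty=\bigcap_nJ^n$.
The category $\Tb=\Tm/J$ is semisimple abelian.
We write $|X|$ for the number of indecomposable summands of $X$, counted with multiplicity.

For a morphism $f$ of $\Tm$, the functors $\Img f$, $\Ker f$ and $\Coker f$
are the image, kernel and cokernel of $\Tm(-,f)$.
Such a functor has finite length if and only if it vanishes on almost all indecomposables.
An indecomposable $X$ is called {\it long} if $\Tm(-,X)$ has infinite length.
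This notion is self-dual by Serre duality, and $\Tm$ is locally finite if and only if it has no long object.

A {\it mesh} is a triangle isomorphic to a finite direct sum of Auslander-Reiten triangles.
The mesh ending at an object $Y$ is written
$$\tau Y\xra{\nu}\theta Y\xra{\mu}Y\xra{\omega}SY,$$
and we call $\mu$ a {\it sink map} and $\nu$ a {\it source map}.
We have $\Img\mu=\Ker\omega=J(-,Y)$, and dually. Since $\mu$ and $\nu$ lie in $J$, it follows that
\begin{equation}\label{irr}
\mu a\in J^2\iff a\in J,\qquad b\nu\in J^2\iff b\in J
\end{equation}
for all $a$ ending at $\theta Y$ and all $b$ starting at $\theta Y$.

We begin with a form of the reflection functors of Bernstein-Gelfand-Ponomarev \cite{BGP}.
Iterating them gives the ladders of Igusa-Todorov \cite{IT} and Iyama \cite{Iy},
and the first two lemmas are variants of results in those papers.

Let $\Mm$ be the category whose objects are the morphisms $f\colon X\ra Y$ in $J$.
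A morphism from $f_1\colon X_1\ra Y_1$ to $f_2\colon X_2\ra Y_2$ is a pair
$(a,b)\in\Tb(X_1,X_2)\times\Tb(Y_1,Y_2)$ with $bf_1\equiv f_2a$ modulo $J^2$.
As $\Tb$ is semisimple, $\Mm$ is a Hom-finite abelian category,
with kernels and cokernels formed componentwise in $\Tb$. Put $|f|=|X|+|Y|$.

Let $\Mm^+$ be the full subcategory of those $f\colon X\ra Y$ which extend to a sink map $X\oplus Y'\ra Y$.
Writing $f=\mu a$, this means that $a$ is a monomorphism in $\Tb$.
By \eqref{irr}, it also means that $f$ receives no non-zero morphism from an object $(W\ra0)$.
The kernel of $a$ in $\Tb$ gives a direct summand of $f$,
so an indecomposable object outside $\Mm^+$ has the form $(W\ra0)$.
Dually, we define $\Mm^-$ using source maps.
Its objects have no non-zero morphism to an object $(0\ra W)$,
and an indecomposable object outside $\Mm^-$ has the form $(0\ra W)$.
For $f\in\Mm^+$ choose a mesh
\begin{equation}\label{mesh}
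X'\xra{\binom{s}{f'}}X\oplus Y'\xra{(f,\,-t)}Y\longrightarrow\Sigma X'
\end{equation}
and put $\sigma f=f'\in\Mm^-$. Note that $X'\iso\tau Y$ and $X\oplus Y'\iso\theta Y$.

\begin{lemenum}\label{refl}
\begin{enumerate}
\item For any choice of meshes, $\sigma$ extends to an equivalence $\Mm^+\ra\Mm^-$.
If a morphism $f_1\ra f_2$ is represented by $(a,b)$ with $bf_1=f_2a$ in $\Tm$,
then its image is represented by a pair $(a',b')$ such that $b'f'_1=f'_2a'$ in $\Tm$
and $t_2b'-bt_1$ factors through $f_2$.
\item In \eqref{mesh}, $t$ induces an isomorphism $\Coker f'\iso\rad\Coker f$.
\item There are triangles $X\xra{f}Y\xra{g}Z\xra{h}\Sigma X$ and $X'\xra{f'}Y'\xra{g'}Z\xra{h'}\Sigma X'$
with $g'=gt$ and $h=\Sigma s\circ h'$. Either of them may be prescribed.
\end{enumerate}
\end{lemenum}
\begin{proof}
(1) Consider the morphisms of triangles $(a',e,b)$ from the mesh of $f_1$ to that of $f_2$.
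Every $b\colon Y_1\ra Y_2$ occurs in such a triple, and so does every $a'\colon X_1'\ra X_2'$.
If $\omega_1,\omega_2$ are the third morphisms of the meshes,
then $\omega_2b=\Sigma a'\circ\omega_1$ shows that $b\in J$ if and only if $a'\in J$.
In that case $e\in J$ by \eqref{irr}.
Hence, modulo $J$, the triple is determined by $b$, and also by $a'$.
Writing $e=\left(\begin{smallmatrix}a&c\\ d&b'\end{smallmatrix}\right)$, we have
$$f_2a-bf_1=t_2d,\qquad f_2'a'-b'f_1'=ds_1,\qquad t_2b'-bt_1=f_2c.$$
By the first equation and \eqref{irr}, a pair $(\tilde a,b)$ is a morphism $f_1\ra f_2$
if and only if $d\in J$ and $\tilde a-a\in J$.
So the triples with $d\in J$, taken modulo $J$, correspond bijectively to $\Mm(f_1,f_2)$ via $(a,b)$.
Dually they correspond bijectively to $\Mm(f_1',f_2')$ via $(a',b')$.
Both bijections respect sums and composition, so $\sigma$ is a fully faithful additive functor.
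It is dense because every source map is part of a mesh.
If $bf_1=f_2a$, we take this $a$ and $d=0$, choose $c$ and $b'$ satisfying the third equation,
and complete $(e,b)$ to a morphism of triangles. This gives the last assertion.

(2) We have $J(-,Y)=\Img f+\Img t$, and by \eqref{mesh} the preimage of $\Img f$ under $t$ is $\Img f'$.

(3) The square $fs=tf'$ is homotopy cartesian, so it extends to a morphism of triangles
which is the identity on the cones \cite[Lemma 1.4.4]{Ne}.
Any two triangles on the same morphism are isomorphic, whence the last sentence.
\end{proof}

For an indecomposable $Z$ and $i\geq0$, let $\pi_i\colon\theta_iZ\ra Z$
induce a projective cover of $J^i(-,Z)$.
These covers exist by induction: $J^{i+1}(-,Z)$ is the image of $\theta\theta_iZ\ra\theta_iZ\ra Z$,
so that $\theta_{i+1}Z$ is a summand of $\theta\theta_iZ$.
We take $\pi_0=1_Z$ and put $\theta_{-1}Z=0$.
The layers $(J^i/J^{i+1})(-,Z)\iso\Tb(-,\theta_iZ)$ have finite length.
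Thus $Z$ is long if and only if $\theta_iZ\neq0$ for all $i\geq 0$.

\begin{lemenum}\label{layers}
Let $Y$ and $Z$ be indecomposable.
\begin{enumerate}
\item If $\Tm(Y,Z)\neq0$, then $Y$ is long if and only if $Z$ is long.
\item $Z$ is long if and only if $\sigma^i(0\ra Z)$ is defined for all $i\geq0$.
In this case $\sigma^i(0\ra Z)$ has the form $\tau\theta_{i-1}Z\ra\theta_iZ$, and
$\theta\theta_iZ\iso\tau\theta_{i-1}Z\oplus\theta_{i+1}Z$.
\end{enumerate}
\end{lemenum}
\begin{proof}
(1) Suppose that $Z$ is not long. Then neither is $\tau Z$, nor any indecomposable summand of $\theta Z$.
By induction no $\theta_iZ$ has a long summand.
A non-zero morphism $Y\ra Z$ lies in $J^i\setminus J^{i+1}$ for some $i$,
and then $Y$ is a summand of $\theta_iZ$. The other implication is dual.

(2) As long as it is defined, $\sigma^i(0\ra Z)$ is indecomposable with cokernel $J^i(-,Z)$, by Lemma~\ref{refl}.
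Its target is therefore $\theta_iZ$, and it lies in $\Mm^+$ if and only if this target is non-zero.
The rest is read off from \eqref{mesh}.
\end{proof}

A {\it ray} is a sequence of indecomposables $V_0,V_1,\dots$ such that, with $V_{-1}=0$,
\begin{equation}\label{rec}
\theta V_i\iso\tau V_{i-1}\oplus V_{i+1}
\end{equation}
for all $i\geq0$. Rays detect the components that we are looking for.

\begin{lemenum}\label{ray}
A component of the Auslander-Reiten quiver is of type $A_\infty$ if and only if it contains a ray.
The objects of a ray are long, and no autoequivalence of $\Tm$ sends $V_i$ to $V_l$ for $i\neq l$.
\end{lemenum}
\begin{proof}
A component of type $A_\infty$ clearly contains a ray. Let $(V_i)$ be a ray.
By induction $\sigma^i(0\ra V_0)$ is defined and has the form $\tau V_{i-1}\ra V_i$.
So the $V_i$ are long by Lemma~\ref{layers}.
Suppose that $\Phi V_i\iso V_l$ for some autoequivalence $\Phi$ and some $l>i$, with $i$ as small as possible.
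Since $\Phi$ preserves sink maps, $\Phi\theta V_i\iso\theta V_l$.
Hence $i>0$, and $\Phi\tau V_{i-1}$ is isomorphic to $\tau V_{l-1}$ or $V_{l+1}$, contrary to the choice of $i$.

In particular the $V_i$ lie in distinct $\tau$-orbits,
and then \eqref{rec} shows that $\tau^r$ fixes $V_i$ if and only if it fixes $V_{i+1}$.
Thus the objects $\tau^jV_i$ form a component of type $A_\infty$.
\end{proof}

Next we introduce the separated graph $\Delta$ of the Auslander-Reiten quiver.
It has two vertices $(X,0)$ and $(X,1)$ for each isoclass of indecomposables $X$,
and an edge between $(X,0)$ and $(Y,1)$ whenever there is an irreducible morphism $X\ra Y$.
By Lemma~\ref{layers}(1), either all or none of the objects occurring in a connected component of $\Delta$ are long.
In the first case we call the component {\it long}.
For a finite component $C$, let $G_C$ be the direct sum of the objects occurring in $C$.

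Let $K$ be the free abelian group on the vertices, and extend the symbols $(X,0),(X,1)\in K$ additively to all objects.
Define endomorphisms $N$ and $\rho$ of $K$ by
\begin{align*}
N(X,1)&=(\theta X,0),& N(X,0)&=(\theta\tau^{-1}X,1),\\
\rho(X,1)&=(\tau X,0),& \rho(X,0)&=(X,1).
\end{align*}
The vertices occurring in $Nv$ are the neighbours of the vertex $v$; in particular they are finite in number.
The map $\rho$ permutes the vertices and commutes with $N$, so it is an automorphism of $\Delta$.
Its square is induced by $\tau$.
For a sequence of objects $V_i$ and $v_i=\rho^{-i}(V_i,1)$, the relation \eqref{rec} is equivalent to
\begin{equation}\label{rec2}
Nv_i=v_{i-1}+v_{i+1}.
\end{equation}

\begin{lemenum}\label{growth}
Let $Z$ be long, and let $C$ be the component of $\Delta$ containing $(Z,1)$.
Then $z_i=\rho^{-i}(\theta_iZ,1)$ is supported on $C$ for all $i\geq0$.
If $C$ is finite, then $\theta_{2j}Z\in\add\tau^jG_C$ for all $j\geq 0$, and $|\theta_iZ|\ra\infty$ as $i\ra\infty$.
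\end{lemenum}
\begin{proof}
By Lemma~\ref{layers} the $z_i$ satisfy \eqref{rec2}, so $0\leq z_{i+1}\leq Nz_i$ coefficientwise.
This gives all assertions but the last.
If the last one fails, some vector occurs infinitely often among the $z_i$,
and hence $(z_i,z_{i+1})=(z_l,z_{l+1})$ for some $i<l$.
Running \eqref{rec2} backwards gives $z_{l-i-1}=z_{-1}=0$, which is impossible as $Z$ is long.
\end{proof}

We call a morphism $y\colon Y\ra Z$ a {\it waist} if for every $w\colon W\ra Z$
either $w$ factors through $y$ or $y$ factors through $w$.
That irreducible morphisms give rise to waists goes back to Auslander-Reiten \cite{AR}.
The following is our first key proposition.
Its case $n=1$ is a triangulated counterpart of results of Brenner \cite{Br} and Krause \cite{Kr}
on kernels of irreducible maps.

\begin{prpenum}\label{waist}
Let $y\colon Y\ra Z$ be a waist between indecomposables such that $\Img y$ has infinite length,
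and suppose that $y\in J^n$.
Then for $1\leq k\leq n$ the object $\theta_kZ$ is indecomposable, and there is a triangle
$$\tau\theta_{k-1}Z\longrightarrow\theta_kZ\xra{\pi_k}Z\longrightarrow S\theta_{k-1}Z.$$
\end{prpenum}
\begin{proof}
Put $Z_k=\theta_kZ$; it is non-zero since $Z$ is long.
Fix a triangle $\tau X\xra{f}Y\xra{y}Z\xra{\delta}SX$.
We prove the assertion by induction on $k$, together with the following.
\begin{itemize}
\item[$(*_k)$] There is a morphism $y_k$ ending at $Z_k$, with image of infinite length,
which factors through every $u\colon W\ra Z_k$ such that $y$ factors through $\pi_ku$.
\end{itemize}
For $(*_0)$ take $y_0=y$. Let $1\leq k\leq n$.
As $Z_0,\dots,Z_{k-1}$ are indecomposable, $\Tm(-,Z)/J^k(-,Z)$ is uniserial of length $k$,
with socle generated by $\pi_{k-1}$.
By Serre duality there is $\eta\colon Z\ra SZ_{k-1}$ with
$$\tr(\eta\pi_{k-1})\neq0,\qquad \tr(\eta b)=0\quad\text{for all }b\in J^k(Z_{k-1},Z).$$
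Then $\Ker\eta$ contains $J^k(-,Z)$ but not $\pi_{k-1}$, so it equals $J^k(-,Z)$.
Complete $\eta$ to a triangle $\tau Z_{k-1}\xra{e}Z'\ra Z\xra{\eta}SZ_{k-1}$.
Since $\eta\neq0$ and $Z_{k-1}$ is indecomposable, $e$ lies in $J$.
So $Z'\ra Z$ induces a projective cover of $J^k(-,Z)$, and we may take it to be $\pi_k$.
This is the required triangle.
Put $y_k=e\circ\tau y_{k-1}$. Its image has infinite length, because $\Ker e=\Img\Sigma^{-1}\eta$ has length $k$.

To check $(*_k)$ we may assume that $W=Y$ and $\pi_ku=y$.
Completing $(u,1_Z)$ to a morphism of triangles, we get $v\colon X\ra Z_{k-1}$ with
$$e\circ\tau v=uf,\qquad Sv\circ\delta=\eta.$$
If $\pi_{k-1}v=yc$ for some $c$, then \eqref{trace} gives
$$\tr(\eta\pi_{k-1})=\tr(Sv\circ\delta\pi_{k-1})=\tr(\delta\pi_{k-1}v)=\tr(\delta yc)=0,$$
a contradiction. Since $y$ is a waist, it therefore factors through $\pi_{k-1}v$.
By $(*_{k-1})$, $y_{k-1}$ factors through $v$. Hence $y_k$ factors through $e\circ\tau v=uf$, and $(*_k)$ holds.

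Finally suppose that $Z_k=E_1\oplus E_2$ with $E_1,E_2\neq0$, and let $U_i=\Img(\pi_k|_{E_i})$.
By minimality of the projective cover, neither of $U_1,U_2$ contains the other.
Both are comparable with $\Img y$, so either both contain $\Img y$ or both are contained in it.
In the first case $y_k$ factors through both inclusions $E_i\ra Z_k$, so $y_k=0$.
In the second case $\Img y=J^k(-,Z)$, so $Z_k$ is a summand of $Y$. Both are impossible.
\end{proof}

This disposes of the infinite components of $\Delta$.

\begin{lemenum}\label{finite}
If the Auslander-Reiten quiver of $\Tm$ has no component of type $A_\infty$,
then every long component of $\Delta$ is finite.
\end{lemenum}
\begin{proof}
Call a sequence of vertices $v_0,\dots,v_n$ with $n\geq1$ an {\it arm}
if \eqref{rec2} holds for $0\leq i<n$, where $v_{-1}=0$. Infinite arms are defined likewise.
An infinite arm yields a ray, after applying $\rho$ if necessary, so there is none by Lemma~\ref{ray}.
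Passing to $\Tm\op$ merely interchanges the labels $0$ and $1$,
and affects neither the arms nor our hypothesis.

We claim that every edge of a long component is the last edge $\{v_{n-1},v_n\}$ of an arm.
Let $f\colon X\ra Y$ be irreducible with $X$ and $Y$ long,
and take a triangle $X\xra{f}Y\xra{y}Z\xra{\delta}\Sigma X$.
Given $w\colon W\ra Z$, there are a triangle $X\xra{a}E\xra{e}W\xra{\delta w}\Sigma X$
and a morphism $b\colon E\ra Y$ with $ba=f$ and $yb=we$.
If $a$ is a split monomorphism, then $\delta w=0$ and $w$ factors through $y$.
Otherwise $b$ is a split epimorphism, and $y$ factors through $w$. So $y$ is a waist.
Since $f$ does not split, $\Img y$ is a non-zero proper subfunctor of $\Tm(-,Z)$.
It is comparable with every direct summand of $\Tm(-,Z)$, so $Z$ is indecomposable and $y\in J$.
By Lemma~\ref{layers}(1), $Z$ is long.
Hence $\Img y\iso\Coker f$ or $\Img\delta=\Ker\Sigma f$ has infinite length.
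In the second case $\Coker\Tm(f,-)\iso D\Ker Sf$ has infinite length.
So, replacing $\Tm$ by $\Tm\op$ if necessary, we may assume that we are in the first case.

If $y\in J^\infty$, then the $\theta_iZ$ form a ray by Proposition~\ref{waist} and Lemma~\ref{layers}(2).
Thus $y\in J^n\setminus J^{n+1}$ for some $n\geq1$, and $\theta_0Z,\dots,\theta_nZ$ are indecomposable.
Write $y=\pi_nc$. Then $c\notin J$, so $c\colon Y\ra\theta_nZ$ is an isomorphism,
and the triangle of Proposition~\ref{waist} gives $X\iso\tau\theta_{n-1}Z$.
The vertices $v_i=\rho^{n-i}(\theta_iZ,1)$ form an arm with $v_{n-1}=(X,0)$ and $v_n=(Y,1)$.
This proves the claim.

Suppose that a long component is infinite.
By K\"onig's lemma it contains a path $w_0,w_1,\dots$ of distinct vertices.
Let $j\geq0$, and let $v_0,\dots,v_n$ be an arm with last edge $\{w_j,w_{j+1}\}$.
For $i<n$ the only neighbours of $v_i$ are $v_{i+1}$ and, if $i>0$, $v_{i-1}$.
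If $v_n=w_j$, it follows that $w_{j+i}=v_{n-i}$ for $0\leq i\leq n$.
Then $w_{j+n}=v_0$ has a single neighbour, which is absurd.
Hence $v_{n-1}=w_j$ and $v_n=w_{j+1}$. For $j\geq1$ this forces $Nw_j=w_{j-1}+w_{j+1}$.
Appending $w_2,w_3,\dots$ to the arm for $j=0$, we obtain an infinite arm, a contradiction.
\end{proof}

We turn to the finite components.
For $f\colon X\ra Y$ in $\Mm$ put $\udim f=(X,0)+(Y,1)\in K$.
We say that $f$ is {\it supported on} $C$ if $\udim f$ is.
An indecomposable $f$ is called {\it regular} if there are objects $f_i\in\Mm^+$ $(i\in\Integer)$
with $f_0=f$ and $f_{i+1}=\sigma f_i$ for suitable meshes.
By Lemma~\ref{refl}(1), an indecomposable $f$ which is not regular satisfies
\begin{equation}\label{nonreg}
\sigma^if=(V\ra0)\quad\text{or}\quad f\iso\sigma^i(0\ra V)
\end{equation}
for some $i\geq0$ and some indecomposable $V$.
Regular objects are found by the classical argument with a quadratic form
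and an endomorphism ring of minimal length (cf.\ Ringel \cite{Ri2}).

\begin{lemenum}\label{regular}
Every finite long component $C$ of $\Delta$ supports a regular object of $\Mm$.
\end{lemenum}
\begin{proof}
Put $[X,Y]=\ell\,\Tb(X,Y)$. This is symmetric and $\tau$-invariant, and by \eqref{irr}
$$\ell\,(J/J^2)(X,Y)=[X,\theta Y]=[\theta\tau^{-1}X,Y].$$
For $f_i\colon X_i\ra Y_i$ put $\chi(f_1,f_2)=[X_1,X_2]+[Y_1,Y_2]-[X_1,\theta Y_2]$.
Then $q(\udim f)=\chi(f,f)$ defines a $\tau$-invariant integral quadratic form $q$ on $K$
whose mixed coefficients are non-positive. We abbreviate $q(\udim f)$ to $q(f)$.
In \eqref{mesh}, both $q(f)$ and $q(f')$ equal $[Y,Y]-[X,Y']$.
So $q$ is invariant under $\sigma$, and $q(f)=[V,V]>0$ in either case of \eqref{nonreg}.
It suffices to find an indecomposable $f$ supported on $C$ with $q(f)\leq0$.

Since $\theta$ does not vanish on long objects, $C$ contains a vertex $(Z,1)$.
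In the notation of Lemma~\ref{growth}, the vectors $z_{2j-1}+z_{2j}=\udim\tau^{-j}\sigma^{2j}(0\ra Z)$
are supported on $C$ and unbounded, and $q$ is constant on them.
Thus $q$ is not positive definite on $C$.
As $q$ has integer coefficients, there is a non-zero $x\in K$ supported on $C$ with $q(x)\leq0$.
Taking absolute values of the coefficients, we may assume $x\geq0$.

Choose $f$ with $\udim f=x$ and $\ell\End_\Mm(f)$ minimal.
We claim that $\chi(f_1,f_2)\geq0$ whenever $f\iso f_1\oplus f_2$.
Otherwise the map
$$\Tb(X_1,X_2)\oplus\Tb(Y_1,Y_2)\ra(J/J^2)(X_1,Y_2),\qquad(a,b)\mapsto bf_1-f_2a,$$
misses the class of some $c$.
Then $e=\left(\begin{smallmatrix}f_2&c\\0&f_1\end{smallmatrix}\right)$
is the middle term of a non-split exact sequence $0\ra f_2\ra e\ra f_1\ra0$ in $\Mm$.
Since the identity of $f_2$ does not extend to $e$, left exactness gives
$\ell\,\Mm(e,e)\leq\ell\,\Mm(e,f)<\ell\,\Mm(f,f)$, contrary to the choice of $f$.
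Applying the claim to each indecomposable summand of $f$ and its complement,
we see that the values of $q$ on these summands add up to at most $q(f)\leq0$.
So one of these values is non-positive.
\end{proof}

A regular object of minimal size leads to our second key proposition.

\begin{prpenum}\label{factor}
Let $C$ be a finite long component of $\Delta$.
Then there is a triangle $X\xra{f}Y\xra{g}Z\xra{h}\Sigma X$ with $Y\in\add G_C$, $g\neq0$ and $h\in J^\infty$,
such that $g$ factors through $\tau^{-j}G_C$ for all large $j$.
\end{prpenum}
\begin{proof}
By Lemma~\ref{regular} we can choose a regular $f$ supported on $C$ with $|f|$ minimal.
Let $f_i\colon X_i\ra Y_i$ $(i\in\Integer)$ be as in the definition of regularity,
and let $s_i,t_i$ be the other morphisms in the mesh \eqref{mesh} of $f_i$.
Each $Y_i$ is non-zero, as $f_i$ is a non-zero object of $\Mm^+$.
By Lemma~\ref{refl}(3) there are triangles
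$$X_i\xra{f_i}Y_i\xra{g_i}Z\xra{h_i}\Sigma X_i,\qquad g_{i+1}=g_it_i,\quad h_i=\Sigma s_i\circ h_{i+1}.$$
We take the one with $i=0$.
Then $g\neq0$ since $f\in J$, and $h\in J^\infty$ since all $s_i$ lie in $J$.
The $Y_i$ satisfy \eqref{rec} for all $i\in\Integer$,
so by \eqref{rec2} every $\rho^{-i}(Y_i,1)$ is supported on $C$.
In particular $Y_{-2j}\in\add\tau^{-j}G_C$.

We claim that there is an integer $m$ such that, for $n>m$ and any long $W$,
every non-zero morphism $\sigma^n(0\ra W)\ra f$ in $\Mm$ is an epimorphism.
Let $e$ be an indecomposable proper subobject of $f$. It is not regular, by the choice of $f$.
If $\sigma^ie=(V\ra0)$, then Lemma~\ref{refl}(1) gives a non-zero morphism $(V\ra0)\ra f_i$,
which is impossible as $f_i\in\Mm^+$.
So $\sigma^le$ is defined for all $l\geq0$, and $e\iso\sigma^i(0\ra V)$ for some $i$ and $V$ by \eqref{nonreg}.
By Lemma~\ref{layers}(2), $V$ is long and the target of $e$ is $\theta_iV$.
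Since $(\theta_iV,1)$ is supported on $C$, Lemma~\ref{growth} shows that $(V,1)$ lies in the finite component $\rho^{-i}C$.
In particular $V$ belongs to one of the finitely many $\tau$-orbits of indecomposable summands of $G_C$.
Now $|\theta_iV|$ depends only on $i$ and the $\tau$-orbit of $V$, and it is less than $|f|$.
By Lemma~\ref{growth} again, $i\leq m$ for some $m$ independent of $e$.

Let $n>m$, and suppose that a non-zero morphism $\sigma^n(0\ra W)\ra f$ is not an epimorphism.
Let $e\iso\sigma^i(0\ra V)$ be an indecomposable summand of its image.
The non-zero morphism $\sigma^n(0\ra W)\ra e$ comes from a non-zero morphism $\sigma^{n-i}(0\ra W)\ra(0\ra V)$.
This is impossible since $\sigma^{n-i}(0\ra W)\in\Mm^-$, and the claim follows.

Now let $n=2j>m$, and let $b_0\colon W\ra Y_{-n}$ be the inclusion of an indecomposable summand.
Then $W$ is a summand of $\tau^{-j}G_C$, so it is long.
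The pair $(0,b_0)$ is a non-zero morphism $(0\ra W)\ra f_{-n}$ given by a commutative square in $\Tm$.
Repeated use of Lemma~\ref{refl}(1) yields non-zero morphisms $(a_i,b_i)\colon\sigma^i(0\ra W)\ra f_{i-n}$ with
$$g_{i+1-n}b_{i+1}=g_{i-n}t_{i-n}b_{i+1}=g_{i-n}b_it'_i,$$
where $t'_i$ comes from the mesh of $\sigma^i(0\ra W)$.
Hence $gb_n$ factors through $g_{-n}b_0\colon W\ra Z$.
By the claim $b_n$ is an epimorphism in $\Tb$, that is, a split epimorphism in $\Tm$.
Therefore $g$ factors through $W$.
\end{proof}

We can now put the two key propositions together.

\begin{thmenum}\label{main}
Let $\Tm$ be a Hom-finite Krull-Schmidt triangulated category with a Serre functor
over a commutative noetherian ring.
Then $\Tm$ is locally finite if and only if its Auslander-Reiten quiver has no component of type $A_\infty$.
These conditions hold if $\Tm$ has only finitely many indecomposable objects up to autoequivalences,
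and in particular if $\dim\Tm=0$.
\end{thmenum}
\begin{proof}
By Lemma~\ref{ray}, a component of type $A_\infty$ contains long objects
and meets infinitely many orbits under autoequivalences.
It remains to exclude that $\Tm$ has a long object but no component of type $A_\infty$.

In that situation $\Delta$ has a long component $C$, and all long components are finite by Lemma~\ref{finite}.
Take the triangle given by Proposition~\ref{factor}.
A morphism $d\colon Z\ra P$ with $dg=0$ factors through $h$, so it lies in $J^\infty$.
Hence for all large $j$ and all objects $P$ we have
\begin{equation}\label{bound}
\ell\,(\Tm/J^\infty)(Z,P)\leq\ell\,\Img\Tm(g,P)\leq\ell\,\Tm(\tau^{-j}G_C,P).
\end{equation}

Since $g\neq0$, Lemma~\ref{layers}(1) shows that $Z$ has a long summand $U$.
Let $C'$ be the component of $\Delta$ containing $(U,0)$; it is finite.
Let $\Tm(U^i,-)$ be the projective cover of $J^i(U,-)$.
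By Lemma~\ref{growth} for $\Tm\op$, we have $U^{2j}\in\add\tau^{-j}G_{C'}$ and $|U^{i}|\ra\infty$.
But \eqref{bound} with $P=\tau^{-j}G_{C'}$ gives
\begin{align*}
|U^{2j}|\leq\ell\,\Tb(U^{2j},P)&=\ell\,(J^{2j}/J^{2j+1})(U,P)\\
&\leq\ell\,\Tm(\tau^{-j}G_C,\tau^{-j}G_{C'})=\ell\,\Tm(G_C,G_{C'})
\end{align*}
for all large $j$. This is a contradiction.
\end{proof}

The first application is to selfinjective algebras.

\begin{corenum}\label{cor-self}
For a selfinjective artin algebra $A$, each of the following conditions implies the others.
\begin{enumerate}
\item $A$ is representation-finite.
\item $\stabdim A=0$.
\item The non-projective indecomposable $A$-modules form finitely many $\Omega$-orbits.
\item They form finitely many orbits under the autoequivalences of $\umod A$.
\item The stable Auslander-Reiten quiver of $A$ has no component of type $A_\infty$.
\end{enumerate}
\end{corenum}
\begin{proof}
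The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.
By the Auslander-Reiten formula, $\umod A$ has the Serre functor $\Omega^{-1}D\Tr$,
and its Auslander-Reiten quiver is the stable Auslander-Reiten quiver of $A$.
By Theorem~\ref{main}, (4) implies (5), and (5) implies that $\umod A$ is locally finite.
An epimorphism from a non-projective indecomposable module $X$ onto a simple module
does not factor through a projective, since otherwise $X$ would map onto the projective cover of that simple module.
So every such $X$ has a non-zero morphism to $A/\rad A$ in $\umod A$, and local finiteness implies (1).
\end{proof}

Together with Proposition~\ref{repdim}, this extends another result of \cite{Y} to all fields.

\begin{corenum}
A finite-dimensional selfinjective algebra of representation dimension $3$ over any field has stable dimension $1$.
\end{corenum}
\begin{proof}
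By Proposition~\ref{repdim} it is representation-infinite and has stable dimension at most $1$.
Corollary~\ref{cor-self} excludes the value $0$.
\end{proof}

For Iwanaga-Gorenstein algebras we need a Serre functor.
Its existence is well known in the main cases, for instance by Auslander \cite{Au2} for Gorenstein orders.
We include a proof, based on a standard use of Koszul complexes, to cover the generality of \cite{AT}.

\begin{lemenum}\label{serre}
Let $\Lambda$ be an Iwanaga-Gorenstein algebra with an isolated singularity
over a complete local ring $(R,\mathfrak m)$. Then $\uCM\Lambda$ has a Serre functor.
\end{lemenum}
\begin{proof}
The category $\mathcal C=\uCM\Lambda$ is Hom-finite and Krull-Schmidt by Proposition~\ref{AT}.
By Buchweitz \cite{Bu}, it is equivalent to the singularity category $\Dsg(\Lambda)$,
the functor $(-)^*=\Hom_\Lambda(-,\Lambda)$ is a duality $\mathcal C\ra\uCM\Lambda\op$, and
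$$\Hom_{\Dsg(\Lambda)}(Y,L)\iso H^0\Hom_\Lambda(P_Y,L)$$
naturally, where $P_Y$ is a complete resolution of $Y\in\mathcal C$
and $L$ is a bounded complex of finitely generated modules.

For a bounded complex $M$ of finitely generated $\Lambda\op$-modules, define a functor on $\mathcal C$ by
$$F_M(Y)=DH^0(M\otimes_\Lambda P_Y)\iso H^0\Hom_\Lambda(P_Y,DM).$$
It is cohomological in $M$, and it vanishes if $M$ is acyclic or consists of projectives.
So $M\mapsto F_M$ is a contravariant additive functor on $\Dsg(\Lambda\op)$.
If the cohomology of $M$ has finite length, then $DM$ has a quasi-isomorphic subcomplex
of finitely generated modules, and $F_M$ is representable.

Let $X\in\mathcal C$ and $M=\Sigma X^*$.
Then $F_M(Y)=DH^1\Hom_\Lambda(X,P_Y)\iso D\mathcal C(X,Y)$.
Let $x_1,\dots,x_r$ generate a power of $\mathfrak m$ which annihilates $\mathcal C(X,X)$.
Each $x_i$ acts as zero on $M$ in $\Dsg(\Lambda\op)$.
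By induction on $i$, the Koszul complex of $x_1,\dots,x_i$ on $M$ is isomorphic there
to a finite direct sum of shifts of $M$, one of which is $M$ itself.
For $i=r$ its cohomology has finite length.
Thus $D\mathcal C(X,-)$ is a summand of a representable functor, and so it is represented by an object $SX$.
This defines a fully faithful $R$-linear functor $S$.
The same argument for $\Lambda\op$ gives $D\mathcal C(-,X)\iso\mathcal C(X',-)$ for some $X'$.
Then $SX'\iso X$, so $S$ is dense.
\end{proof}

This settles \cite[Conjecture 2.12]{AT}.
Taking $R$ artinian, the result covers every block of an Iwanaga-Gorenstein artin algebra.

\begin{corenum}\label{cor-IG}
For $\Lambda$ as in Lemma~\ref{serre}, each of the following conditions implies the others.
\begin{enumerate}
\item $\Lambda$ has finite Cohen-Macaulay type.
\item $\dim\uCM\Lambda=0$.
\item The Auslander-Reiten quiver of $\uCM\Lambda$ has no component of type $A_\infty$.
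\end{enumerate}
\end{corenum}
\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{serre} and Theorem~\ref{main}, (2) implies (3),
and (3) implies that $\uCM\Lambda$ is locally finite. This gives (1) by Proposition~\ref{AT}.
\end{proof}

For commutative rings no assumption on the singular locus is needed.

\begin{corenum}\label{cor-comm}
A commutative complete Gorenstein local ring $R$ has finite Cohen-Macaulay type if and only if $\dim\uCM R=0$.
\end{corenum}
\begin{proof}
Only the sufficiency needs proof. Suppose that $\dim\uCM R=0$.
Since $\uCM R$ is Krull-Schmidt, its thick subcategory of modules
which are locally free on the punctured spectrum also has dimension $0$.
By Dao-Takahashi \cite[Theorem 1.1]{DT2}, a Gorenstein local ring
for which this subcategory has finite dimension has an isolated singularity.
So Corollary~\ref{cor-IG} applies.
\end{proof}

The Serre functor cannot be omitted from the statement on autoequivalences in Theorem~\ref{main}.
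Consider the bounded derived category of the finitely presented representations
of the ordered set $\mathbb Q$ over a field.
Its indecomposable objects are the shifts of the interval representations $[a,b)$ with $a<b\leq\infty$.
It is Hom-finite and not locally finite,
but shifts and order automorphisms of $\mathbb Q$ leave only two orbits of indecomposables.
This category does not have dimension zero, however,
and we do not know whether dimension zero implies local finiteness
for Hom-finite Krull-Schmidt triangulated categories when no Serre functor is assumed.

\end{document}
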